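\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{mytheo}{Theorem}
\renewcommand{\themytheo}{\Alph{mytheo}}
\newtheorem{conj}{Conjecture}
\newtheorem{defin}[conj]{Definition}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{The Jacobian of $X_E(p)$ has no quotient of rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve and $p$ a prime. For $\alpha\in\F_p^\times$, the curve $X_E^\alpha(p)$ classifies the elliptic curves $F$ with an isomorphism $E[p]\to F[p]$ that raises the Weil pairing to the power $\alpha$. We write $J_E^\alpha(p)$ for its Jacobian, and omit $\alpha$ when $\alpha=1$. Our main result is the following.

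\begin{mytheo}\label{thA}
Let $p\geq 7$ be a prime and $E/\Q$ an elliptic curve whose mod $p$ representation $\rho_{E,p}$ is surjective. Then every non-zero quotient of $J_E(p)$ over $\Q$ has infinitely many rational points. The same holds for $J_E^\alpha(p)$ whenever $X_E^\alpha(p)$ has a rational point.
\end{mytheo}

Two elliptic curves are \emph{congruent modulo $p$} if their $p$-torsion Galois modules are isomorphic. The curves $X_E^\alpha(p)$ are studied mainly because of the sharp form of the Frey--Mazur conjecture.

\begin{conj}\label{FM}
Two elliptic curves over $\Q$ that are congruent modulo a prime $p\geq 19$ are isogenous.
\end{conj}

Studnia \cite{Stu} approached this conjecture with Mazur's method \cite{Maz}, which requires a quotient of $J_E^\alpha(p)$ of rank zero. He found such a quotient for certain curves whose mod $p$ image normalizes a non-split Cartan subgroup, among them $y^2=x^3-23$ for $p=23$. The Cartan case has advanced quickly since then. The rational points of $X_{\rm ns}^+(p)$ are now known for $p=19,23,29,31$ \cite{BMV,HLLMP}. Alp\"oge and a collaborator have announced proofs of Vojta's conjecture and of Serre's uniformity conjecture, the latter for $p>2^{2^{161}}$ (see \cite[\S1.4]{Tur} and \cite[\S1]{BMV}). We use none of these results.

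For a given prime such as $19$, what is left of Conjecture \ref{FM} is therefore the case where $\rho_{E,p}$ is surjective. Much less is known about $J_E^\alpha(p)$ in this case. Its factors are twists of modular abelian varieties by non-solvable Artin representations, and the $L$-functions of the non-CM factors are not known to continue to the central point. Studnia observed that, by the Mordell--Lang conjecture, for each $p>13$ only finitely many $j$-invariants can give a quotient of $J_E(p)$ of rank zero \cite[Introduction]{Stu}. Theorem \ref{thA} shows that there are none, for every $p\geq7$. So Mazur's method never applies to $X_E(p)$ in the surjective case. If $\alpha$ is not a square and $J_E^\alpha(p)$ does have a quotient of rank zero, the theorem gives $X_E^\alpha(p)(\Q)=\varnothing$ at once, with no exceptional primes or integral points to treat.

Over number fields we have to exclude a thin set of $j$-invariants.

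\begin{mytheo}\label{thB}
Let $p\geq7$ be a prime and $E$ an elliptic curve over a number field $k$ such that the image of $\rho_{E,p}$ contains $\SL(\F_p)$. Suppose that $j(E)$ or $j(E)-1728$ is not a unit at some finite place prime to $2p$. Then every non-zero quotient of $J_E(p)$ over $k$ has infinitely many $k$-points.
\end{mytheo}

Both theorems come from a property of the untwisted curve $X(N)$.

\begin{defin}
A point $P\in X(N)(\Qbar)$ is \emph{generating} if the classes $\gamma P-P$, for $\gamma\in\SL(\Z/N\Z)$, generate a Zariski dense subgroup of the Jacobian of $X(N)$.
\end{defin}

Much of this property survives with no hypothesis on the Galois image. If $f$ is a newform of weight $2$ on $\Gamma_0(p)$ or $\Gamma_0(p^2)$, the map $\tau\mapsto\tau/p$ induces a morphism from the Jacobian of $X(p)$ to the modular abelian variety $A_f$.

\begin{mytheo}\label{thC}
\begin{enumerate}[noitemsep,label=(\roman*)]
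\item Let $N\geq6$, and let $P\in X(N)(\Qbar)$ have $j(P)\in\Q\smallsetminus\{0,1728\}$. If a prime $\ell\nmid 6N$ divides the numerator of $j(P)$ or of $j(P)-1728$, then $P$ is generating.
\item Let $p\geq7$ be a prime, and let $P\in X(p)(\Qbar)$ have good ordinary reduction at some place above $p$. For every $f$ as above, some class $\gamma P-P$ has infinite order in $A_f$.
\end{enumerate}
\end{mytheo}

Since rank zero is not available, the next possibility is rank one. It turns out that a single factor of minimal rank is enough to prove Conjecture \ref{FM} for a given pair $(E,p)$.

\begin{mytheo}\label{thD}
Let $p\geq11$ be a prime and $E/\Q$ an elliptic curve with $\rho_{E,p}$ surjective. Let $L$ be the field of definition of a subgroup of order $p$ of $E$, and let $A$ be a simple quotient of $J_0(p)$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item One has $\rk A(L)\geq\rk A(\Q)+\dim A$.
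\item Suppose that equality holds, and that $v_\ell(j(E))$ is negative and prime to $p$ for some prime $\ell>2p$. Then every elliptic curve over $\Q$ congruent to $E$ modulo $p$ is isomorphic to $E$.
\end{enumerate}
\end{mytheo}

For $p=17$ or $19$, the equality says that the elliptic curve $X_0(p)$ has rank one over a field of degree $p+1$.

The proofs of Theorems \ref{thA}, \ref{thB} and \ref{thC}(i) rest on a count of zeros. The canonical divisor of $X(N)$ has degree less than $|G|/6$, where $G=\SL(\Z/N\Z)/\pm1$. In odd characteristic prime to $N$, every non-cuspidal $G$-orbit has at least $|G|/6$ points. A $G$-stable space of differentials therefore has no non-cuspidal base point. This supplies a formal immersion into \emph{every} $G$-equivariant quotient of the Jacobian. We apply it at a prime where $P$ meets one of its own translates.

Several ingredients are borrowed. Harris \cite{Har} used the points of modular curves attached to a non-CM elliptic curve to make ranks grow in division towers. The closest earlier work is that of Wuthrich \cite{Wut} on self-points, the images of these points in $E$ itself. We take from it the use of $q$-expansions at a multiplicative prime, and the idea of controlling torsion through the size of the Galois image. Formal immersions and $\ell$-adic integrals are used as in Mazur \cite{Maz} and Coleman \cite{Col}. The points of $X_0(p)$ that are torsion in the \emph{whole} Jacobian were determined by Baker \cite{Bak} and Tamagawa \cite{Tam}; we need a statement in each factor separately.

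These results fall short of Conjecture \ref{FM}, and they leave the following questions open.
\begin{enumerate}[itemsep=4pt]
\item \emph{Bounding the rank from above.} We have not verified the equality in Theorem \ref{thD} for any pair $(E,p)$. The paper therefore gives a criterion for Conjecture \ref{FM}, and no new instance of it.
\item \emph{Units.} Can the hypothesis on $j(E)$ be removed from Theorem \ref{thB}?
\item \emph{Small multiplicative primes.} Does Theorem \ref{thD}(ii) hold without the condition $\ell>2p$?
\end{enumerate}

Section \ref{s1} treats the untwisted curve and proves Theorem \ref{thC}. Section \ref{s2} adds the hypothesis of large Galois image and proves Theorems \ref{thA} and \ref{thB}. Section \ref{s3} proves Theorem \ref{thD}.

\medskip
\textbf{Notations:}
\begin{itemize}[noitemsep,label=\tiny$\bullet$]
\item $\zeta_N$ is a primitive $N$-th root of unity.
\item Once a place of $\Qbar$ above a prime $\ell$ is chosen, $v$ is its valuation, normalized by $v(\ell)=1$, and $W$ is the ring of Witt vectors of $\overline{\F}_\ell$.
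\item The valuation of a point of a formal group over $W$ is the least valuation of its coordinates.
\item $T$ denotes the $\ell$-adic Tate module.
\end{itemize}

\section{The curve $X(N)$ and its equivariant quotients}\label{s1}

\subsection{The set-up}\label{setup}

Let $N\geq6$. Let $X$ be the geometrically connected curve $X(N)$ over $\Q(\zeta_N)$, let $g$ be its genus and $J$ its Jacobian, and put $G=\SL(\Z/N\Z)/\pm1$. We recall some facts from \cite{KM}.

The curve $X$ has a smooth projective model $\mathcal X$ over $\Z[1/N,\zeta_N]$. The group $G$ acts faithfully on each geometric fibre of $\mathcal X$, and the quotient is the $j$-line. The stabilizer of a cusp is cyclic of order $N$. The stabilizer of a point with underlying elliptic curve $E$ is $\operatorname{Aut}(E)/\pm1$. This group is trivial unless $j\in\{0,1728\}$, in which case it has order $3$ or $2$ in characteristic at least $5$, order $6$ in characteristic $3$, and order $12$ in characteristic $2$. Finally,
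\begin{equation}\label{genus}
2g-2=|G|\left(\frac16-\frac1N\right).
\end{equation}

An \emph{equivariant quotient} is a non-zero abelian variety $B=J/A$, where $A$ is a $G$-stable abelian subvariety of $J_{\Qbar}$. Suppose that $P$ is not generating, and let $A_P$ be the identity component of the Zariski closure of the group generated by the $\gamma P-P$. Then $J/A_P$ is an equivariant quotient in which every class $\gamma P-P$ is torsion.

Fix an equivariant quotient $B$ and a place above a prime $\ell\nmid N$. Since $J$ has good reduction at this place, its endomorphisms are defined over $W[1/\ell]$, and so are $A$ and $B$. Let $V\subset H^0(\mathcal X_W,\Omega^1)$ be the module of differentials that come from $B$ on the generic fibre. It is non-zero, saturated and $G$-stable. Hence $\overline V=V/\ell V$ is a non-zero $G$-stable space of differentials on the special fibre.

Let $z,z'$ be two points in the same residue disc, and let $\omega\in V$. The integral $\int_z^{z'}\omega$, computed term by term, is a coordinate of the logarithm of $z'-z$ in $B$ \cite{Col}. It therefore vanishes if $z'-z$ is torsion in $B$.

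\subsection{Base points}\label{basepoints}

\begin{lem}\label{base}
Let $x\in\mathcal X(\overline{\F}_\ell)$ have a stabilizer of order $s$. Then some element of $\overline V$ vanishes to order less than $s/6$ at $x$.
\end{lem}

\begin{proof}
Let $b$ be the least order of vanishing at $x$ of an element of $\overline V$. As $\overline V$ is $G$-stable, a non-zero element of $\overline V$ vanishes to order at least $b$ at each of the $|G|/s$ points of the orbit of $x$. By \eqref{genus}, $b|G|/s\leq2g-2<|G|/6$.
\end{proof}

Suppose that $s>1$, and let $m-1$ be the least order of vanishing of $\overline V$ at $x$. We choose an element $\gamma$ of the stabilizer of $x$ whose order $e$ is given in the table below. The bounds on $m$ follow from Lemma \ref{base}.
\[
\begin{array}{l|c|c}
x & e & m\\ \hline
\text{a cusp} & N & m<1+N/6\\
j(x)=0\text{ or }1728,\ \ell\geq5 & 3\text{ or }2\text{ respectively} & m=1\\
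j(x)=0,\ \ell=3 & 2 & m=1\\
j(x)=0,\ \ell=2 & 3 & m\leq2
\end{array}
\]
In every case $e$ is prime to $\ell$ and $m<e$. The residue disc of $x$ thus has a parameter $t$ over $W$ such that $t\circ\gamma=\xi t$, where $\xi$ is a primitive $e$-th root of unity.

\begin{lem}\label{integral}
Let $P$ be a point of this disc with $t(P)\neq0$, and put $r=v(t(P))$. Suppose that
\begin{equation}\label{dominant}
ier>v(m+ie)-v(m)\qquad\text{for all }i\geq1.
\end{equation}
Then $\gamma P-P$ has infinite order in $B$.
\end{lem}

\begin{proof}
Take an element of $V$ whose reduction has order $m-1$ at $x$, and project it to the $\xi^m$-eigenspace of $\gamma$. Since $m<e$, we obtain after scaling a differential
\[
\omega=\sum_{i\geq0}c_i\,t^{m-1+ie}\,dt\in V,\qquad c_i\in W,\quad c_0=1.
\]
Then
\[
\int_P^{\gamma P}\omega=(\xi^m-1)\sum_{i\geq0}\frac{c_i\,t(P)^{m+ie}}{m+ie}.
\]
By \eqref{dominant}, the term $i=0$ has smaller valuation than all the others. So the integral is not zero.
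\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(i)]
Let $B$ be any equivariant quotient. Let $j_0\in\{0,1728\}$ be congruent to $j(P)$ modulo $\ell$, and let $x$ be the reduction of $P$. We are in the second row of the table, and $\gamma$ generates the stabilizer of $x$. Hence $j-j_0$ is the product of $t^e$ and a unit on the disc, and $er=v(j(P)-j_0)\geq1$. Since $1+ie\leq1+3i<5^i$, condition \eqref{dominant} holds. So $\gamma P-P$ has infinite order in $B$, and $P$ is generating.
\end{proof}

\subsection{Ordinary points}

This subsection is not needed for the other theorems. It replaces the count of zeros in Lemma \ref{base} by one in characteristic $p$.

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
Put $z=q^{1/p}$, and let $u\in G$ be the unipotent element that acts near the cusp $\infty$ by $z\mapsto\zeta_pz$. Write $f=\sum a_nq^n$. The differential $\omega=\sum a_nz^n\,dz/z$ on $X(p)$ comes from $A_f$. For $a\in\F_p^\times$, put
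\begin{equation}\label{Phi}
\Phi_a(z)=\sum_{n\equiv a\bmod p}\frac{a_n}{n}z^n.
\end{equation}
Then $d\Phi_a$ is a linear combination of the translates of $\omega$ by powers of $u$.

We work at the given place above $p$. After translating $P$ by $G$, we may assume that it lies on the component of the ordinary locus that contains $\infty$. This component is the first layer of the Igusa tower modulo $\pm1$, with Tate parameter $z$, and $u$ acts trivially on its reduction. Let $\theta=z\,d/dz$. The form $f$ is a $p$-adic modular form \cite{Ser}. The series $\Phi_a$ is a $p$-adic limit of linear combinations of the $\theta^if$, with $i$ tending to $-1$ in $\Z_p$. It is therefore an integral rigid function on this component \cite[Ch.~V]{Katz}. It satisfies $\Phi_a\circ u=\zeta_p^a\Phi_a$, so that
\[
\int_P^{uP}d\Phi_a=(\zeta_p^a-1)\,\Phi_a(P).
\]

Suppose that every $\gamma P-P$ is torsion in $A_f$. Then these integrals vanish, and $\Phi_a(P)=0$ for all $a$. For $i\geq1$, the series $\theta^if$ and $\sum_aa^{i+1}\Phi_a$ have the same reduction. Hence all the $\theta^i\bar f$ with $i\geq1$ vanish at the reduction $x$ of $P$.

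Every system of Hecke eigenvalues modulo $p$ occurs, up to a twist by a power of $\theta$, in weight at most $p+1$ \cite[Theorem 3.4]{Edi}. So there is a mod $p$ eigenform $h$ of level one and weight at most $p+1$ such that $\theta h=\theta^{i_0}\bar f$ for some $i_0\geq1$. (If the eigenform given by that theorem is killed by $\theta$, its $q$-expansion is constant, and we take a multiple of $E_{p+1}$ instead.)

The form $\theta h$ is non-zero, and all its $\theta$-derivatives vanish at $x$. The vector field $\theta$ has no zero on the non-cuspidal ordinary locus of the Igusa curve, so $\theta h$ vanishes to order at least $p$ at $x$. On the other hand, $\theta h$ has level one and weight at most $2p+2$. The valence formula bounds its order at any point by $3(2p+2)/12<p$, a contradiction.
\end{proof}

\section{Points with large Galois image}\label{s2}

In this section $N=p\geq7$ is prime, so that $G=\PSL(\F_p)$ is simple. Let $E$ be an elliptic curve over a number field $k$ such that the image of $\rho_{E,p}$ contains $\SL(\F_p)$. In particular $j(E)\neq0,1728$. Let $P\in X(\Qbar)$ lie above $j(E)$, and put $k_1=k(\zeta_p)$ and $M=k_1(P)$. The extension $M/k_1$ is Galois with group isomorphic to $G$, and this group acts simply transitively on the fibre $GP$.

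\subsection{Consequences of the Galois action}

We use two standard facts.
\begin{itemize}[noitemsep,label=\tiny$\bullet$]
\item By the Eichler--Shimura theory, $TJ\otimes\overline{\Q}_\ell$ is a direct sum of irreducible representations of $\Gal(\Qbar/k_1)$ of dimension at most $2$. This holds for every prime $\ell$.
\item By Dickson's classification, $G$ embeds in $\operatorname{PGL}_2$ of a field only in characteristic $p$. It has no non-trivial linear representation of dimension at most $2$ in any characteristic, because the only involution of $\SL(\overline{\F}_p)$ is central.
\end{itemize}

\begin{lem}\label{contract}
Suppose that $P$ is not generating, and let $B=J/A_P$. Then $\gamma P-P$ is \emph{zero} in $B$ for every $\gamma\in G$.
\end{lem}

\begin{proof}
The set of classes $\gamma P-\gamma'P$ is stable under $\Gal(\Qbar/k_1)$, so $B$ is defined over $k_1$. These classes generate a finite Galois submodule $\Sigma$ of $B(M)$. By the first fact and the Brauer--Nesbitt theorem, the absolutely irreducible constituents of $\Sigma$ have dimension at most $2$. By the second fact, $\Gal(M/k_1)$ acts trivially on each of them. It therefore acts on $\Sigma$ through a solvable group, hence trivially.

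Let $c(\gamma)\in\Sigma$ be the image of $\gamma P-P$. Given $\delta\in G$, choose $\sigma\in\Gal(M/k_1)$ with $\sigma P=\delta P$. The action of $G$ on $X$ is defined over $k_1$, so
\[
c(\gamma)=\sigma c(\gamma)=c(\gamma\delta)-c(\delta).
\]
Thus $c$ is a homomorphism from a perfect group to an abelian group, and $c=0$.
\end{proof}

There is an isomorphism $X_E(p)_M\simeq X_M$ that sends the point $(E,\mathrm{id})$ to $P$. The Galois actions on the two sides differ by an isomorphism $\Gal(M/k_1)\to G$.

\begin{lem}\label{twist}
If $P$ is generating, every non-zero quotient of $J_E(p)$ over $k$ has a $k$-point of infinite order.
\end{lem}

\begin{proof}
We first show that every endomorphism of $J_M$ is defined over $k_1$. Let $U_1,\dots,U_n$ be the irreducible summands of $TJ\otimes\overline{\Q}_\ell$ over $k_1$. The group $G$ has no subgroup of index $2$, and no irreducible projective representation of dimension $2$ in characteristic zero. By Clifford's theorem, each $U_i$ stays irreducible over $M$. The spaces $\operatorname{Hom}_{\Gal(\Qbar/M)}(U_i,U_{i'})$ thus have dimension at most one, and the perfect group $\Gal(M/k_1)$ acts trivially on them. This proves the claim.

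Let $A$ be a proper abelian subvariety of $J_E(p)$ over $k$, and view it inside $J_M$. It is the image of an endomorphism, so it is stable under the untwisted action of $\Gal(M/k_1)$. It is also stable under the twisted action. Hence it is $G$-stable.

Let $Z$ be the cuspidal divisor of $X_E(p)$, and let $y\in J_E(p)(k)$ be the class of $(\deg Z)P-Z$. Since $Z$ is $G$-invariant, $\gamma y-y=(\deg Z)(\gamma P-P)$. If $y$ were torsion modulo $A$, all the $\gamma P-P$ would be torsion modulo $A$, and $P$ would not be generating.
\end{proof}

\subsection{Equivariant quotients do not contract the fibre}

We return to the local setting of Section \ref{setup}, with $B=J/A$ and $\ell\neq p$. When $\ell=2$, the map of formal groups $\hat J\to\hat B$ need not be smooth. The next lemma measures the defect.

\begin{lem}\label{formal}
The map $\hat J\to\hat B$ factors $G$-equivariantly as $\hat J\to\mathcal B\to\hat B$, where $\mathcal B$ is a smooth formal group over $W$ and:
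\begin{itemize}[noitemsep,label=\tiny$\bullet$]
\item the first map is surjective on Lie algebras;
\item the second map is an isogeny, and all the points of its kernel $\Lambda$ are defined over $W$.
\end{itemize}
If $\ell$ is odd, then $\Lambda=0$.
\end{lem}

\begin{proof}
The sequence $0\to TA\to TJ\to TB\to0$ is exact. Consider its subcomplex $T\hat A\to T\hat J\to T\hat B$, and the quotient complex $T^{\text{\'et}}A\to T^{\text{\'et}}J\to T^{\text{\'et}}B$. Inertia acts trivially on the quotient complex. Its first map is injective, because $A\to J$ has finite kernel on the special fibre. The long exact sequence of cohomology then gives two conclusions. First, $T\hat A$ is the kernel of $T\hat J\to T\hat B$. Second, inertia acts trivially on the cokernel of $T\hat J\to T\hat B$. This cokernel is finite, since $J\to B$ has a section up to isogeny.

By the first conclusion, $\hat A[\ell^n]\to\hat J[\ell^n]$ is injective on generic fibres for all $n$. A morphism of \emph{connected} finite flat group schemes over $W$ with this property is a closed immersion, including when $\ell=2$ (a theorem of Raynaud and Fontaine; see \cite[\S3.3]{Ray} and \cite[\S1]{Con}). So $\mathcal B=\hat J/\hat A$ is a connected $\ell$-divisible group, and $\hat J\to\mathcal B$ is smooth. The group $\Lambda$ is the cokernel above, so its points are defined over $W$. For odd $\ell$, a formal group over $W$ has no non-zero torsion point over $W$.
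\end{proof}

\begin{prop}\label{nocontraction}
Let $B$ be an equivariant quotient, and let $P$ be a non-cuspidal point of $X$ with $j=j(P)\neq0,1728$. Suppose that $j$ or $j-1728$ is not a unit at a place above some $\ell\neq p$. If $\ell=2$, suppose also that $j\in\Q$. Then $\gamma P-P$ is non-zero in $B$ for some $\gamma\in G$.
\end{prop}

\begin{proof}
The reduction $x$ of $P$ has a non-trivial stabilizer. Let $\gamma,e,m,t,\xi$ be as in Section \ref{basepoints}. The point $x_0$ with $t(x_0)=0$ is fixed by $\gamma$, so $P\neq x_0$. Put $r=v(t(P))$, and suppose that $\gamma P-P$ is zero in $B$.

\emph{Step 1: the class of $\gamma P-P$ is non-zero in $\mathcal B$.}
The map $z\mapsto z-x_0$ induces a $\gamma$-equivariant morphism $\iota$ from the residue disc to $\mathcal B$. Since $e$ is prime to $\ell$, we can choose coordinates on $\mathcal B$ that are eigenfunctions of $\gamma$. Their pull-backs have the form
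\[
h_i=t^{m_i}s_i(t^e),\qquad 1\leq m_i\leq e,\quad s_i\in W[[t^e]].
\]
By Lemma \ref{formal}, the invariant differentials of $\mathcal B$ pull back to a saturated submodule of $H^0(\mathcal X_W,\Omega^1)$, which must be $V$. So every element of $V$ is a $W[[t]]$-linear combination of the $dh_i$. Some element of $\overline V$ has order $m-1$ at $x$. Hence some $h_i$ has order at most $m$ modulo $\ell$. As $m<e$, for this index $m_i\leq m$ and $s_i$ is a unit.

Let $\lambda=\iota(\gamma P)-\iota(P)\in\mathcal B$. Its valuation is the least of the numbers
\begin{equation}\label{val}
v\bigl(h_i(\gamma P)-h_i(P)\bigr)=v\bigl((\xi^{m_i}-1)\,h_i(P)\bigr).
\end{equation}
Thus $\lambda\neq0$ and $v(\lambda)\leq mr$. By assumption $\lambda\in\Lambda$. If $\ell$ is odd, this is already a contradiction.

\emph{Step 2: the case $\ell=2$.}
The point $\lambda$ is defined over $W$, so $v(\lambda)$ is a positive integer. We show that \eqref{dominant} holds. Lemma \ref{integral} then gives the contradiction.

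Suppose that $x$ is not a cusp. Then $e=3$, $m\leq2$ and $r\geq1/m$. For $m=1$, condition \eqref{dominant} follows from $1+3i<2^{3i}$. For $m=2$, it follows from $2+3i<2^{1+3i/2}$.

Suppose that $x$ is a cusp, so that $e=p$. The function $t^p$ is a power series in $1/j$ with coefficients in $W$. Since $j\in\Q$, we have $t(P)^p\in W$, and in particular $pr\in\Z$. Every finite value in \eqref{val} thus lies in $m_ir+\Z$ for some $m_i$ with $1\leq m_i<p$. One of these values is an integer, so $r$ is an integer and $r\geq1$. Condition \eqref{dominant} now follows from $m+ip<2^{ip}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thA} and \ref{thB}}

\begin{cor}\label{generating}
Let $E/k$ and $P$ be as at the beginning of this section. The point $P$ is generating if $k=\Q$, or if $j(E)$ satisfies the hypothesis of Theorem \ref{thB}.
\end{cor}

\begin{proof}
Suppose that $P$ is not generating, and put $j=j(E)$. By Lemma \ref{contract} and Proposition \ref{nocontraction}, both $j$ and $j-1728$ are units at every finite place prime to $2p$. This proves the second case.

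If $k=\Q$, they are also units at $2$, so both have the form $\pm p^n$ with $n\in\Z$. Their difference is $1728$, which is prime to $p$. A negative exponent would have to occur in both, and the difference would then have absolute value less than $1$. So both are integers, one of them is $\pm1$, and the other is $\pm1727$ or $\pm1729$. But $1727=11\cdot157$ and $1729=7\cdot13\cdot19$ are not prime powers.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Theorem \ref{thB} and the first assertion of Theorem \ref{thA} follow from Corollary \ref{generating} and Lemma \ref{twist}. For the second assertion, note that no cusp of $X_E^\alpha(p)$ is rational, since the Galois group permutes the cusps transitively. A rational point therefore comes from an elliptic curve $F/\Q$. Then $\rho_{F,p}$ is surjective and $X_E^\alpha(p)\simeq X_F(p)$, so we can apply the first assertion to $F$.
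\end{proof}

\section{Application to congruences}\label{s3}

We keep the notation of Theorem \ref{thD}, and write $L=\Q(C)$ for a line $C\subset E[p]$. The variety $A$ is isogenous to $A_f$ for a newform $f=\sum a_nq^n$ on $\Gamma_0(p)$. The coefficient field $K$ of $f$ has degree $\dim A$, and
\[
H=(A(L)/A(\Q))\otimes\Q
\]
is a $K$-vector space. If $\phi:E[p]\to F[p]$ is an isomorphism of Galois modules, then $(F,\phi C)$ is an $L$-point of $X_0(p)$. Let $y_F\in A(L)$ be the image of its difference with the cusp $0$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thD}(i)]
The map $X(p)\to X_0(p)$ sends the fibre $GP$ onto the set of Galois conjugates of $(E,C)$. It induces a surjection $J\to A$. By Corollary \ref{generating}, two conjugates of $y_E$ differ by a point of infinite order. So $y_E$ is non-zero in $H$, and $\dim_KH\geq1$.
\end{proof}

\subsection{Congruent curves give independent points}

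\begin{prop}\label{independent}
Suppose that $v_\ell(j(E))$ is negative and prime to $p$ for some prime $\ell>2p$. If $F/\Q$ is congruent to $E$ modulo $p$ and $j(F)\neq j(E)$, then $y_E$ and $y_F$ are linearly independent over $K$ in $H$.
\end{prop}

\begin{proof}
The image of inertia at $\ell$ under $\rho_{E,p}$ has order divisible by $p$. The same then holds for $F$, so $v_\ell(j(F))$ is negative and prime to $p$ as well. Let $q,q'\in\ell\Z_\ell$ be the Tate parameters of $E$ and $F$. Inertia fixes the line $\mu_p$ and permutes the $p$ other lines cyclically. Choose the embedding $\Qbar\to\overline{\Q}_\ell$ so that $C$ is not fixed. Then $C$ and $\phi C$ are generated by $p$-th roots $z$ of $q$ and $z'$ of $q'$. Put $r=v(z)$ and $r'=v(z')$. There is an element $\sigma$ of inertia such that
\[
\sigma z=\zeta_pz,\qquad\sigma z'=\zeta_p^{\kappa}z',\qquad\text{for some }1\leq\kappa\leq p-1.
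\]

\emph{Step 1: a dependence gives $p-1$ equations.}
The points $(E,C)$ and $(F,\phi C)$ lie in the residue disc of the cusp $0$, where they have parameters $z$ and $z'$. Up to one global sign, the logarithms of $\sigma^iy_E$ and $\sigma^iy_F$ against the differential of $f$ are $\Phi(\zeta_p^iz)$ and $\Phi(\zeta_p^{\kappa i}z')$, where $\Phi(z)=\sum a_nz^n/n$.

Suppose that $\beta y_E+\beta'y_F=0$ in $H$, with $\beta,\beta'\in K$ not both zero. Then $\beta\Phi(\zeta_p^iz)+\beta'\Phi(\zeta_p^{\kappa i}z')$ does not depend on $i$. In the notation \eqref{Phi}, this means that
\begin{equation}\label{system}
\beta\,\Phi_{\kappa a}(z)+\beta'\,\Phi_a(z')=0\qquad\text{for all }a\in\F_p^\times.
\end{equation}
For $1\leq a\leq p-1$, write
\[
\Phi_a(z)=z^a\left(\frac{a_a}{a}+\psi_a(q)\right),\qquad\psi_a(q)=\sum_{i\geq1}\frac{a_{a+ip}}{a+ip}\,q^i.
\]
As $\ell>2p$, we have $a+ip<\ell^i$, so $v(a+ip)\leq i-1$. Hence
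\[
v(\psi_a(q))\geq1,\qquad v(\psi_a(q)-\psi_a(q'))\geq v(q-q').
\]
In particular $v(\Phi_a(z))\geq ar$, with equality for $a=1$, and likewise for $z'$. It follows from \eqref{system} that $\beta$ and $\beta'$ are both non-zero.

\emph{Step 2: one has $\kappa=1$.}
Let $\kappa'\in\{1,\dots,p-1\}$ be the inverse of $\kappa$ modulo $p$. The equations \eqref{system} for $a=\kappa'$ and for $a=1$ give
\[
\kappa'r'-r\leq v(\beta/\beta')\leq r'-\kappa r.
\]
So $(\kappa'-1)r'+(\kappa-1)r\leq0$, which forces $\kappa=1$.

\emph{Step 3: one has $z=z'$.}
Put $w=z'/z$. The equations \eqref{system} now say that $\Phi_n/\Phi_1$ takes the same value at $z$ and $z'$ for $1\leq n\leq p-1$. If $a_n$ is a unit, this reads
\[
w^{n-1}=\frac{a_n/n+\psi_n(q)}{a_n/n+\psi_n(q')}\cdot\frac{1+\psi_1(q')}{1+\psi_1(q)}.
\]
For such an $n\geq2$, it follows that $w$ is a unit and that $w^{n-1}\equiv1$ modulo $q-q'$.

Since $a_4=a_2^2-2$ and $a_9=a_3^2-3$, one of $a_2,a_4$ is a unit, and so is one of $a_3,a_9$. All four indices are less than $p$. The corresponding exponents $n-1$ lie in $\{1,3\}$ and in $\{2,8\}$, so they are coprime. Therefore
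\[
v(w-1)\geq v(q-q')=v(q)+v(w^p-1)\geq1+v(w-1).
\]
This is only possible if $w=1$. Then $q=q'$ and $j(F)=j(E)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(ii)]
The equality of ranks means that $\dim_KH=1$. By Proposition \ref{independent}, a curve $F$ congruent to $E$ has $j(F)=j(E)$. It is thus the twist of $E$ by a character $\chi$ with $\chi^2=1$ and $\rho_{E,p}\otimes\chi\simeq\rho_{E,p}$. If $\chi$ were non-trivial, $\rho_{E,p}\otimes\overline{\F}_p$ would be induced from a quadratic field, which contradicts surjectivity. Hence $F\simeq E$.
\end{proof}

\end{document}
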